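\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathcal{Q}}
\def\P{\mathcal{P}}
\def\zb{{\bar z}}

\begin{document}

\title[Holomorphic Laguerre differentials in the large]
{Surfaces with holomorphic Laguerre quartic differential in the large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Musso and Nicolodi described the surfaces with holomorphic Laguerre quartic
differential locally, away from umbilic and parabolic points. We show that
their alternative holds globally, across all umbilics and all parabolic points
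of finite order, and that it can fail at parabolic points of infinite order.
We deduce that a closed surface immersed in $\R^3$ has holomorphic quartic
differential if and only if it is a round sphere or covers a ring cyclide of
Dupin. Here nothing is assumed about the genus, the umbilics or the parabolic
points. The classification extends to complete surfaces having an elliptic
region of finite total curvature. We also prove that a complete $L$-minimal
surface is a round sphere or has nonpositive Gauss curvature.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In M\"obius geometry, Willmore surfaces and surfaces of constant mean curvature
in space forms share the property that Bryant's quartic differential \cite{Br}
is holomorphic. By a theorem of Voss (cf.\ \cite{BP}), there are locally no
other such surfaces, provided umbilics and some isolated points are discarded.
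Burstall, Musso and Pember \cite{BMP} extended this to arbitrary codimension and
signature, again at generic points. The closed surfaces of this class are very
numerous and occur in every genus.

The corresponding local theory in Laguerre geometry is due to Musso and
Nicolodi \cite{MN}; see also their survey \cite{MNs}. Our aim is to make that
theory global. It will turn out that, unlike in M\"obius geometry, the closed
surfaces can be listed.

\vskip0.2cm
We first fix the setting. The Laguerre group acts on Legendre immersions
$F=(f,n):M\to\Lambda=\R^3\times S^2$, among which are the lifts of immersed
surfaces $f$ with unit normal $n$. A point is \emph{parabolic} if $dn$ is
singular there. The set $M_*$ of the other points is a Riemann surface, with the
conformal structure of $dn\cdot dn$. Its non-umbilic points are called
\emph{nondegenerate}. The middle spheres of $F$ define the \emph{$L$-Gauss map}
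$\sigma:M_*\to\R^4_1$, and $F$ is \emph{$L$-minimal} when $\sigma$ is harmonic
\cite{Bl,MNt}.

On the nondegenerate set there are an invariant quartic differential $\Q_F$ and
an invariant quadratic differential $\P_F$. We say that \emph{$\Q_F$ is
holomorphic} if it is so on that set; no condition is imposed at its boundary.
The main theorems of \cite{MN} concern immersions all of whose points are
nondegenerate. They say that $\Q_F$ is holomorphic exactly when $F$ is
$L$-minimal or is locally a $T$-transform of an $L$-minimal isothermic surface,
and that when $\P_F\neq0$ the map $\sigma$ lies in a translate of a hyperbolic
space, a de Sitter space, or the lightcone.

No closed surface is everywhere nondegenerate. Moreover, the local theory does
not tell whether pieces of different kinds can be joined smoothly along
umbilic or parabolic points. Our first result settles this question. We say
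that $F$ has \emph{finite order} if the Jacobian of $n$ nowhere vanishes to
infinite order. This holds if there are no parabolic points, and also if $F$ is
real analytic and $M_*\neq\emptyset$. Surfaces are connected and maps are
$C^\infty$ throughout.

\begin{thmx}\label{thm:A}
Let $F:M\to\Lambda$ be a Legendre immersion of finite order. Then $\Q_F$ is
holomorphic if and only if one of the following holds:
\begin{enumerate}
\item $F$ is $L$-minimal on the whole of $M_*$;
\item there are $O\in\R^4_1$ and $c\in\R$ such that
$\langle\sigma-O,\sigma-O\rangle=-c$ on the whole of $M_*$.
\end{enumerate}
In both cases $F$ is real analytic on the Riemann surface $M_*$. Suppose in
addition that $F$ is not totally umbilic. Then the nondegenerate points are
dense and the two cases exclude each other. In case $(2)$, the pair $(O,c)$ is
determined by any open piece of $F$, the differential $\P_F$ is meromorphic on
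$M_*$, holomorphic if $c\ne0$, and $8\Q_F=-c\,\P_F^2$.
\end{thmx}

For an arbitrary $F$, the theorem applies to each component of the open set on
which the Jacobian has finite order. In general it does not extend further: an
$L$-minimal surface can be joined smoothly to a surface of the second kind
along a single arc of parabolic points (Example \ref{ex:glue}).

The second result does not require finite order. An \emph{elliptic region} of an
immersed surface is a connected component of the set where the Gauss curvature
$K$ is positive. The \emph{ring cyclides} are the compact surfaces of $\R^3$
that are M\"obius images of embedded circular tori of revolution.

\begin{thmx}\label{thm:B}
A closed immersed surface $f:M\to\R^3$ has holomorphic $\Q_F$ if and only if
$f$ is a covering of a round sphere or of a ring cyclide.

More generally, let $f:M\to\R^3$ be a complete immersed surface with holomorphic
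$\Q_F$, and let $\Omega$ be an elliptic region.
\begin{enumerate}
\item If $f$ is $L$-minimal on $\Omega$, then $f$ is a round sphere.
\item If $\int_\Omega K\,dA<\infty$, then $f$ is a covering of a round sphere
or of a ring cyclide.
\end{enumerate}
\end{thmx}

Thus an immersed sphere with holomorphic $\Q_F$ is round, there is no closed
immersed example of genus at least two, and a complete $L$-minimal surface
other than a round sphere has $K\le0$. The finiteness assumption in (2) cannot
be dropped (Example \ref{ex:tube}). Nor can immersed surfaces be replaced by
Legendre immersions, even real analytic ones of genus zero (Example
\ref{ex:front}).

Hopf's classical argument is not available here, because the conformal
structure degenerates on the parabolic set, about which nothing is known in
advance. We work instead on one elliptic region and construct complete conformal
metrics on it, which send the parabolic boundary to infinity. The device of a
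conformal change to a complete metric of nonnegative curvature is familiar from
stable minimal surfaces \cite{FC}. The description of $L$-minimal surfaces by
biharmonic support functions is classical \cite{Bl,PGM}. The metric of constant
curvature in Lemma \ref{l:local} was used, for $c>0$, by Mart\'inez and Roitman
\cite{MR} in their work on Ribaucour surfaces. Completeness of $L$-minimal
surfaces whose curvature has only isolated zeros was studied by Aledo, G\'alvez
and Lozano \cite{AGL}.

\vskip0.2cm
In Section \ref{s:pre} we express the two differentials through the support
function. Sections \ref{s:A} and \ref{s:B} contain the proofs of Theorems
\ref{thm:A} and \ref{thm:B}. The three examples are given in Section \ref{s:ex}.

\section{Preliminaries and definitions}\label{s:pre}

\subsection{The $L$-Gauss map}

The oriented sphere with center $x$ and signed radius $r$ is identified with the
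point $(x,r)$ of $\R^4_1=\R^3\times\R$, where
$\langle(x,r),(x,r)\rangle=|x|^2-r^2$. The contact element $(f,n)\in\Lambda$ is
identified with the null line $(f,0)+\R(n,-1)$. The Laguerre group is the
restricted Poincar\'e group acting on null lines \cite{Bl,Ce}.

An immersion $F=(f,n)$ is Legendre if $df\cdot n=0$. On $M_*$ we use the metric
$g=dn\cdot dn$, of curvature $1$, with gradient $\nabla$ and Laplacian $\Delta$.
There $df=dn\circ R$ for a $g$-symmetric endomorphism $R$, whose eigenvalues
$R_1,R_2$ are the principal radii. We put
\begin{equation}\label{sigma}
 u=R_1+R_2,\qquad D=|R_1-R_2|,\qquad
 \sigma=\Big(f-\frac u2\,n,\ \frac u2\Big).
\end{equation}
The umbilics of $M_*$ are the zeros of $D$. We call $F$ \emph{totally umbilic}
if $M_*=M$ and $\sigma$ is constant.

\subsection{The support function and the two differentials}\label{ss:supp}

After a rotation, we can write locally on $M$
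\[
 n=\lambda^{-1}\Big(x,\,y,\,\frac{1-|z|^2}2\Big),\qquad
 z=x+iy,\qquad \lambda=\frac{1+|z|^2}2 .
\]
On $M_*$ the function $z$ is a complex coordinate and $g=\lambda^{-2}|dz|^2$.
Let $\nu=\lambda(n,-1)$. Then $\nu_{zz}=0$, the vector $\nu_{z\zb}$ is constant,
and the only nonzero products among $\nu,\nu_z,\nu_\zb,\nu_{z\zb}$ are
$\langle\nu_z,\nu_\zb\rangle=\frac12$ and
$\langle\nu,\nu_{z\zb}\rangle=-\frac12$. Define
\[
 \phi=\langle(f,0),\nu\rangle=\lambda\,f\cdot n,\qquad
 q=\phi_{zz},\qquad W=\phi_{zz\zb\zb}.
\]
Note that $W$ is real and that $\phi$ is smooth at parabolic points too. The
translation by $O\in\R^4_1$ adds $\langle O,\nu\rangle$ to $\phi$. The Lorentz
group acts on $z$ by all M\"obius transformations, and it preserves $\phi/|dz|$
because $\langle d\nu,d\nu\rangle=|dz|^2$.

By \eqref{sigma} we have $\langle\sigma,\nu\rangle=\phi$ and
$\langle d\sigma,\nu\rangle=0$, and $\langle d\sigma,d\nu\rangle$ is trace-free.
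The products of $\sigma$ with $\nu,\nu_z,\nu_\zb,\nu_{z\zb}$ are therefore
$\phi,\phi_z,\phi_\zb,\phi_{z\zb}$, that is,
\begin{equation}\label{Sigma}
 \sigma=\Sigma(\phi):=
 2\big(\phi_\zb\nu_z+\phi_z\nu_\zb-\phi\,\nu_{z\zb}-\phi_{z\zb}\,\nu\big).
\end{equation}
In particular $z$ and $\phi$ determine $F$ on $M_*$. The linear operator
$\Sigma$ satisfies $\Sigma(\langle O,\nu\rangle)=O$ for constant $O$.
Differentiation of \eqref{Sigma} gives
\begin{equation}\label{dsigma}
\begin{gathered}
 \sigma_z=2(q\,\nu_\zb-q_\zb\,\nu),\qquad \sigma_{z\zb}=-2W\nu,\\
 \sigma_{zz}=2(q_z\nu_\zb+q\,\nu_{z\zb}-q_{z\zb}\,\nu-q_\zb\nu_z).
\end{gathered}
\end{equation}
So $F$ is $L$-minimal where $W$ vanishes identically. From
$\langle d\sigma,d\sigma\rangle=\frac14D^2g$ and from the last component of
$\sigma_{z\zb}$ we get
\begin{equation}\label{DW}
 D=4\lambda|q|,\qquad \Delta u=16\lambda^3W.
\end{equation}

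In \cite{MN} the differentials are written $\Q_F=Q\varphi^4$ and
$\P_F=P\varphi^2$ with respect to a middle frame, whose null normals satisfy
$\langle a_1,a_4\rangle=-1$. By the structure equations of that frame, the
$(2,0)$ part of the second fundamental form of $\sigma$ is
$\frac12(Qa_1+a_4)\varphi^2$, and the mean curvature vector is
$\mathbf H=\frac12Pa_1$. Hence
$\Q_F=-2\langle\sigma_{zz},\sigma_{zz}\rangle dz^4$ and
$\P_F=-4\langle\mathbf H,\sigma_{zz}\rangle dz^2$. (A change of orientation only
conjugates them.) By \eqref{dsigma},
\begin{equation}\label{QP}
 \Q_F=-8\,\Theta\,dz^4,\quad \Theta:=q\,q_{z\zb}-q_zq_\zb,\qquad
 \P_F=-4\,\frac W{\bar q}\,dz^2 .
\end{equation}
Moreover,
\begin{equation}\label{dTheta}
 \Theta_\zb=qW_z-q_zW .
\end{equation}
The function $\Theta$ is smooth at the umbilics of $M_*$ and vanishes in the
interior of the umbilic set. So if $\Q_F$ is holomorphic, it is holomorphic on
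all of $M_*$.

\subsection{Cyclides}\label{ss:cyc}

For $a>0$, let $\mathcal T_a\subset\Lambda$ be the embedded Legendre torus
\begin{equation}\label{torus}
 f=(ae^{i\theta},0),\qquad n=(e^{i\theta}\sin t,\ \cos t).
\end{equation}
With $s=\tan(t/2)$ it is given by $z=se^{i\theta}$, $\phi=as$, so that
$\phi=\pm a|z|$. Its parabolic set consists of the two circles $\sin t=0$. The
complement consists of two annuli, each mapped by $n$ diffeomorphically onto a
twice punctured sphere.

A \emph{Legendre cyclide} is the image of some $\mathcal T_a$ under a Laguerre
transformation. It is formed by the null lines meeting orthogonally a circle in
a spacelike plane of $\R^4_1$. Up to a Euclidean motion, this circle is
\[
 \big(\sqrt{a^2+b^2}\,\cos\theta,\ a\sin\theta,\ 0,\ d-b\cos\theta\big).
\]
The envelopes of these families of spheres are the compact cyclides of Dupin in
their classical normal form. Those without singular points are embedded and are
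precisely the ring cyclides (cf.\ \cite{Bl,Ce}).

\section{The proof of Theorem \ref{thm:A}}\label{s:A}

We first recover the local theory of \cite{MN} with an explicit formula for the
center $O$. We then use the formula to continue $O$ through the degenerate
points.

\subsection{Spherical systems}

For $O\in\R^4_1$ write $\chi=\phi-\langle O,\nu\rangle$. Then $\chi_{zz}=q$ and
$\sigma-O=\Sigma(\chi)$, so the equation
$\langle\sigma-O,\sigma-O\rangle=-c$ reads
\begin{equation}\label{liou}
 4(\chi\chi_{z\zb}-\chi_z\chi_\zb)=c .
\end{equation}

\begin{lemma}\label{l:local}
Let $V\subset M_*$ be a connected coordinate domain.
\begin{enumerate}
\item If \eqref{liou} holds on $V$, then $\Theta$ is holomorphic and
\begin{equation}\label{chiW}
 \chi\,q_\zb=q\,\chi_\zb,\qquad \chi W=|q|^2 .
\end{equation}
Where $\chi\neq0$, the function $p=q/\chi$ is holomorphic, $4\Theta=cp^2$, and
the metric $\chi^{-2}|dz|^2$ has curvature $c$. Where $q\ne0$, we have
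$\P_F=-4p\,dz^2$.
\item If $\Theta$ is holomorphic and $qW$ has no zeros on $V$, then
\begin{equation}\label{center}
 O=\Sigma\big(\phi-|q|^2/W\big)
\end{equation}
is constant, and \eqref{liou} holds for a constant $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Differentiating \eqref{liou} with respect to $z$, and the result with
respect to $\zb$, gives \eqref{chiW}. So $p$ is holomorphic. Substituting
$q=p\chi$ in \eqref{QP} gives the formulas for $\Theta$ and $\P_F$. The curvature
of $\chi^{-2}|dz|^2$ is $4\chi^2(\log|\chi|)_{z\zb}=c$. Finally, $\Theta_\zb$
vanishes on $\{\chi\ne0\}$ and in the interior of $\{\chi=0\}$, hence on $V$.

(2) By \eqref{dTheta}, $p=W/\bar q$ is holomorphic. The real function
$\chi_0=|q|^2/W=q/p$ satisfies $(\chi_0)_{\zb\zb}=W/p=\bar q$, so
$(\phi-\chi_0)_{zz}=0$. The first formula of \eqref{dsigma}, applied to
$\phi-\chi_0$, shows that $O$ is constant. As
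$\langle O,\nu\rangle=\phi-\chi_0$, we have $\chi=\chi_0$. The $z$-derivative of
the real left side of \eqref{liou} is $4\chi^2p_\zb=0$.
\end{proof}

\subsection{Continuation through umbilic and parabolic points}

Let $F$ have finite order, so that $M_*$ is dense. In a chart $(V;x_1,x_2)$ of
$M$ on which $z$ is defined, let $J$ be the Jacobian of $z$. Let $\mathcal R$ be
the ring of functions on $V\cap M_*$ of the form $N/J^k$, with $N$ smooth on
$V$. It is stable under $\partial_z$ and $\partial_\zb$, and so contains $q$,
$W$ and the components of $\sigma$.

The Taylor series of $J$ at any point $m\in V$ is nonzero. Taylor expansion at
$m$ therefore defines a homomorphism from $\mathcal R$ to the fraction field of
$\C[[x_1,x_2]]$, which commutes with differentiation. An element of its kernel
is called \emph{flat} at $m$. The points at which a given element is flat form a
closed set. By \eqref{DW}, flatness of $q$ or of $W$ does not depend on the
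choices made.

\begin{lemma}\label{l:flat}
If $\Q_F$ is holomorphic and $q$ is flat at some point, then $F$ is totally
umbilic.
\end{lemma}

\begin{proof}
Let $q$ be flat at $m$. By \eqref{dsigma}, the expansion of each component of
$\sigma$ at $m$ has zero partial derivatives, and is therefore a constant.
Indeed, write it in lowest terms. Its denominator divides both of its own
partial derivatives, and a comparison of orders shows that it is a unit. Now
\eqref{sigma} gives $df_m=r\,dn_m$ for some number $r$. Since $F$ is an
immersion, $m\in M_*$.

The holomorphic function $\Theta$ is flat at $m$, so it vanishes on a disc about
$m$. Where $q\neq0$ we have $(\log q)_{z\zb}=\Theta/q^2=0$. Thus $\log|q|$ is
continuous with values in $[-\infty,\infty)$ and harmonic where it is finite.
Unless $q\equiv0$ on the disc, $\log|q|$ is subharmonic. Its mean on the circle
of radius $\rho$ about $m$ is then a finite convex function of $\log\rho$, hence
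at least $C\log\rho$ for some $C$ and all small $\rho$. This contradicts
flatness, so $q$ vanishes near $m$.

The set where $q$ is flat is thus open and closed, and contained in $M_*$. Hence
$M_*=M$, $q\equiv0$, and $\sigma$ is constant.
\end{proof}

\begin{prop}\label{p:global}
If $\Q_F$ is holomorphic and $W$ does not vanish identically, then \eqref{liou}
holds on the whole of $M_*$ for a single pair $(O,c)$.
\end{prop}

\begin{proof}
We use the following observation. Let $N$ and $E$ be smooth functions on a
connected chart, with $E$ nowhere flat. If $N=\kappa E$ on a dense open set, and
$\kappa$ is locally constant there, then $\kappa$ is constant. In fact, near any
given point some derivative $\partial^\alpha E$ has no zeros, and
$\partial^\alpha N/\partial^\alpha E$ is a smooth extension of $\kappa$ whose
differential vanishes on a dense set.

By Lemma \ref{l:flat}, $q$ is nowhere flat. Let $M'$ be a component of the
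nonempty open subset of $M$ on which $W$ is not flat. The points of
$M'\cap M_*$ where $qW\ne0$ form a dense open subset of $M'$, and on it the
vector \eqref{center} is locally constant. Since $\Sigma$ has order two, the
components of $W^3O$ belong to $\mathcal R$. The observation, with $E=J^kW^3$
and $k$ large, shows that $O$ takes a single value on $M'$. For this $O$, the
function $\langle\sigma-O,\sigma-O\rangle$ belongs to $\mathcal R$. The
observation with $E=J^k$ shows that it also takes a single value $-c$ on
$M'\cap M_*$.

Now define $\chi=\phi-\langle O,\nu\rangle$ in every chart of $M$. By
\eqref{chiW}, $\chi W-|q|^2$ is flat on $M'$, hence on its closure. As $|q|^2$
is nowhere flat, $W$ is not flat at any point of this closure. So $M'$ is
closed, and $M'=M$.
\end{proof}

\subsection{Regularity}

\begin{prop}\label{p:reg}
Let $\chi$ be a smooth real solution of \eqref{liou} on a disc, not identically
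zero. Then $\chi$ is real analytic and $p=\chi_{zz}/\chi$ is meromorphic. If
$c\neq0$, then $p$ is holomorphic. If $c=0$, the zeros of $\chi$ are isolated.
\end{prop}

\begin{proof}
Let $c\ne0$. At a zero of $\chi$ we have $\chi_\zb\ne0$, and by \eqref{chiW} the
function $q_\zb/\chi_\zb$ extends $p$ smoothly, hence holomorphically. Let
$y_1,y_2$ be independent holomorphic solutions of $y''=py$. The equation
$\chi_{zz}=p\chi$ gives $\chi=y_1\bar b_1+y_2\bar b_2$ with $b_1,b_2$
holomorphic. So $\chi$ is real analytic.

Let $c=0$. Then $\log|\chi|$ is harmonic where it is finite, and so is
subharmonic. Near a zero $z_0$ we have $\log|\chi|\le\log|z-z_0|+C$, so its
distributional Laplacian has an atom of mass at least $2\pi$ at $z_0$. The zeros
are therefore isolated, and near each of them $\chi=\pm|z-z_0|^{s}e^{v}$ with
$v$ harmonic. Since $\chi$ is smooth, $s$ is an even integer. Hence locally
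$\chi=\pm|y|^2$ with $y$ holomorphic, and $p=y''/y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
In case (1) $\Q_F$ is holomorphic by \eqref{dTheta}, and in case (2) by Lemma
\ref{l:local}. The converse is Proposition \ref{p:global}. In case (1) $\phi$ is
biharmonic, hence analytic, and in case (2) it is analytic by Proposition
\ref{p:reg}.

If $F$ is not totally umbilic, Lemma \ref{l:flat} shows that the nondegenerate
points are dense. In case (2), \eqref{chiW} gives $W\ne0$ and $\chi=|q|^2/W$ at
each such point. This excludes (1) and shows that $O$ is given by
\eqref{center}. The assertions about $\P_F$ follow from Lemma \ref{l:local} and
Proposition \ref{p:reg}.
\end{proof}

\begin{remark}
In case (2), $\P_F\ne0$ at each nondegenerate point, so by \cite{MN} the surface
is near that point a $T$-transform of an $L$-minimal isothermic surface.
Umbilics do occur. The surface $\phi=\sin x$, with $c=-1$, has curves of
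umbilics. The surface $\phi=|z|^4$, with $c=0$, has an isolated umbilic, at
which $\P_F=-8\,dz^2/z^2$ has a pole.
\end{remark}

\section{The proof of Theorem \ref{thm:B}}\label{s:B}

In this section $f:M\to\R^3$ is a complete immersion with holomorphic $\Q_F$,
and $\Omega$ is an elliptic region. Passing to a double cover if necessary, we
assume that $f$ has a global unit normal. We choose its sign so that $R_1,R_2>0$
on $\Omega$. On $\Omega$ we then have
\begin{equation}\label{convex}
 D<u,\qquad |df|\le u\,|dn| .
\end{equation}
The $g$-area of $\Omega$ is $\int_\Omega K\,dA$. We put $U=1+u$.

\subsection{Complete metrics on an elliptic region}

\begin{lemma}\label{l:complete}
The metric $U^4g$ is complete on $\Omega$.
\end{lemma}

\begin{proof}
Suppose that a divergent path in $\Omega$ has finite length. By \eqref{convex},
$\int U|df|<\infty$ along it. Since $M$ is complete, the path converges to a
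point of $\partial\Omega$, where $K=0$. The smaller of the absolute values of
the principal curvatures is a locally Lipschitz function on $M$. It vanishes at
the limit point and exceeds $1/U$ on $\Omega$. If $s$ denotes the remaining
Euclidean length of the path, it follows that $U\ge1/(Cs)$ for small $s$. Then
$\int U|df|=\infty$, a contradiction.
\end{proof}

We shall use two classical facts about a complete noncompact surface of positive
curvature. It is diffeomorphic to the plane and has total curvature at most
$2\pi$ \cite{CV}, and it is conformally equivalent to $\C$ \cite{Hu}.

\begin{lemma}\label{l:compact}
If $\Delta(U^\delta)$ is bounded above on $\Omega$ for some $\delta>0$, then
$\Omega$ is compact.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ with $\varepsilon\Delta(U^\delta)\le\frac14$. The metric
$\exp(2\varepsilon U^\delta)\,g$ dominates a positive multiple of $U^4g$, so it
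is complete. Its curvature form is
\[
 \big(1-\varepsilon\Delta(U^\delta)\big)\,dA_g\ \ge\ \tfrac34\,dA_g .
\]
If $\Omega$ were not compact, it would be conformally $\C$, with $g$-area at most
$8\pi/3$. But $n$ would then be a nonconstant meromorphic function on $\C$. By
Picard's theorem the $g$-area would be at least $4\pi$.
\end{proof}

\begin{prop}\label{p:min}
If $F$ is $L$-minimal on $\Omega$, then $f$ is a round sphere.
\end{prop}

\begin{proof}
By \eqref{DW}, $\Delta U=0$. So $\Omega$ is compact and equals $M$, and the
harmonic map $\sigma$ is constant.
\end{proof}

\subsection{Elliptic regions which are not $L$-minimal}

In this subsection $F$ is not $L$-minimal on $\Omega$. We apply Theorem
\ref{thm:A} to $F|_\Omega$ and translate in $\R^3$ so that $O=(0,r)$. Let
\[
 h=f\cdot n-r=\chi/\lambda .
\]
By \eqref{chiW}, $h\neq0$ on a dense subset of $\Omega$. We have
$f=dn(\nabla h)+(h+r)n$. Substituting \eqref{sigma} in
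$\langle\sigma-O,\sigma-O\rangle=-c$, we obtain
\begin{equation}\label{uh}
 uh=|f|^2+c-r^2=|\nabla h|^2+h^2+2rh+c .
\end{equation}
Since $\nabla|f|^2=2R\nabla h$, the first equality gives
$h\nabla u=(2R-u)\nabla h$. The eigenvalues of $2R-u$ are $\pm D$. Using also
\eqref{DW} and \eqref{chiW}, we find
\begin{equation}\label{du}
 |h|\,|\nabla u|=D\,|\nabla h|,\qquad h\,\Delta u=D^2 .
\end{equation}

\begin{lemma}\label{l:bounded}
If $\Omega$ has finite $g$-area, then $f$ is bounded on $\Omega$.
\end{lemma}

\begin{proof}
Where $h\le0$, \eqref{uh} gives $|f|^2\le r^2-c$. Where $h>0$, formulas
\eqref{convex}, \eqref{uh} and \eqref{du} give
\begin{equation}\label{loggrad}
 |\nabla\log u|\le|\nabla\log h|,\qquad
 |\nabla\log h|^2=\frac uh-1-\frac{2r}h-\frac c{h^2}.
\end{equation}

We claim that for $a,b>0$ the closed subset $E(a,b)=\{h\ge a,\ u\le bh\}$ of
$\Omega$ is compact. On $E(a/2,4b)$ both gradients in \eqref{loggrad} are
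bounded. So there is $\rho\in(0,1)$ such that, along any path of $g$-length at
most $\rho$ starting in $E(a,b)$, the functions $h$ and $u$ change by a factor
less than $2$ and the path stays in $E(a/2,4b)$. In particular $u$ is bounded on
the path. By Lemma \ref{l:complete}, all $g$-geodesics from a point of $E(a,b)$
are defined up to length $\rho$. Hence the closed $\rho$-ball about such a point
is compact, and $n$ maps its $\rho/2$-ball onto a spherical disc of radius
$\rho/2$. Since the area is finite, a maximal $\rho$-separated subset of
$E(a,b)$ is finite. This proves the claim.

Follow the gradient flow of $h$ from a point $m$ with $h(m)>0$. Along it $h$ does
not decrease. By \eqref{loggrad}, $u/h$ does not increase and $uh$ does not
decrease, so by \eqref{uh} $|f|$ does not decrease. The trajectory stays in the
compact set $E(h(m),u(m)/h(m))$. It therefore accumulates at a critical point
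$m'$ of $h$, with $h(m')>0$ and
\[
 |f(m)|\le|f(m')|=|h(m')+r| .
\]
By \eqref{loggrad}, the critical points at which $h\ge1$ all lie in the compact
set $E(1,\,1+2|r|+|c|)$. So $h(m')$ is bounded independently of $m$.
\end{proof}

\begin{prop}\label{p:cyc}
If $f$ is bounded on $\Omega$, then $c=0$ and $F(\Omega)$ is contained in a
Legendre cyclide.
\end{prop}

\begin{proof}
The functions $h$, $|\nabla h|$ and $uh$ are bounded on $\Omega$. Note also that
\emph{if $c\ne0$, then $\Omega$ is not compact}. Otherwise $n$ would identify
$\Omega$ with $S^2$, the holomorphic differential $\P_F$ would vanish, and $F$
would be $L$-minimal on $\Omega$.

Suppose that $c<0$. Where $h\neq0$, formulas \eqref{uh} and \eqref{du} yield
\begin{align*}
 \Delta(U^\delta)
 &=\delta\,U^{\delta-2}\,\frac{D^2}{h^2}\,
   \big(Uh-(1-\delta)|\nabla h|^2\big)\\
 &=\delta\,U^{\delta-2}\,\frac{D^2}{h^2}\,
   \big(c+h^2+(2r+1)h+\delta|\nabla h|^2\big).
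\end{align*}
Choose $\delta>0$ with $\delta|\nabla h|^2\le|c|/2$. There is $h_0>0$ such that
the last factor is negative for $|h|\le h_0$. For $|h|\ge h_0$ the function $u$
is bounded, and so is the whole expression. Thus $\Delta(U^\delta)$ is bounded
above on a dense set, hence on $\Omega$. By Lemma \ref{l:compact} $\Omega$ is
compact, a contradiction.

So $c\ge0$. The function $h$ has no zeros if $c>0$, by \eqref{uh}, and isolated
zeros if $c=0$, by Proposition \ref{p:reg}. Hence $\Omega'=\{h\ne0\}$ is
connected. On it the metric $g'=h^{-2}g=\chi^{-2}|dz|^2$ has curvature $c$.

This metric is complete. Indeed, consider a path of finite $g'$-length. Its
$g$-length is finite, because $h$ is bounded. The function $\log|h|$ is bounded
along it, because $|\nabla h|$ is bounded. Then $u$ is bounded along it, because
$uh$ is bounded. By Lemma \ref{l:complete} the path converges in $\Omega$, and
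its limit lies in $\Omega'$.

If $c>0$, Bonnet's theorem makes $\Omega$ compact, which was excluded. So $c=0$,
and the universal cover of $(\Omega',g')$ is $(\C,|dw|^2)$. On it $z$ is a
locally injective meromorphic function of $w$, and $|\chi|=|dz/dw|$. Locally
$\chi=\pm|y|^2$ with $y=(dw/dz)^{-1/2}$. Denoting Schwarzian derivatives by
braces, we get
\[
 p\,dz^2=\frac{y_{zz}}y\,dz^2=-\tfrac12\{w,z\}\,dz^2=\tfrac12\{z,w\}\,dw^2 .
\]
By \eqref{DW} and \eqref{convex}, the entire function $\{z,w\}$ satisfies
\[
 |\{z,w\}|=2|p|\chi^2=2|q\chi|=\tfrac12D|h|\le\tfrac12u|h| .
\]
It is therefore constant, and it is not zero because $q\not\equiv0$. So $z$ is a
M\"obius transform of $e^{\alpha w}$ for some $\alpha\in\C\setminus\{0\}$. After
a Laguerre transformation we have $O=0$, $z=e^{\alpha w}$ and
$\phi=\pm|\alpha||z|$. This transformation takes $F(\Omega')$, and by continuity
$F(\Omega)$, into $\mathcal T_{|\alpha|}$.
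\end{proof}

\subsection{Crossing the parabolic circles}

Since $f$ is only assumed smooth, it remains to show that it cannot leave the
cyclide at a parabolic circle.

\begin{prop}\label{p:cross}
If $\Omega$ has finite $g$-area and $F(\Omega)$ lies in a Legendre cyclide
$\mathcal C$, then $F$ is a covering map of $M$ onto $\mathcal C$.
\end{prop}

\begin{proof}
Give $M$ and $\mathcal C$ the metrics induced by the product metric of
$\Lambda$. Both are complete. Let $A$ be a Laguerre transformation with
$A\mathcal C=\mathcal T_a$, and let $j(\theta,t)$ be the parametrization of
$\mathcal C$ corresponding to \eqref{torus}. Let $\mathcal C'$ denote either of
the two annuli of nonparabolic points of $\mathcal C$.

\emph{Step 1. If $V$ is a component of $M_*$ and $F$ maps a nonempty open subset
of $V$ into $\mathcal C'$, then $F:V\to\mathcal C'$ is a covering.}
By Theorem \ref{thm:A}, $F|_V$ is real analytic, so $F(V)\subset\mathcal C$.
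Whether a point is parabolic depends only on the tangent plane in $\Lambda$.
Hence $F$ is a local isometry of $V$ into $\mathcal C'$. A partial lift of a
smooth path in $\mathcal C'$ has finite length, so it converges in $M$. At the
limit point $F$ is tangent to $\mathcal C'$, so this point is not parabolic and
lies in $V$. Thus smooth paths can be lifted, which proves the assertion.

In particular $\Omega$ covers one of the annuli. The degree $k$ is finite,
because the $g$-area of $\Omega$ is $4\pi k$. Put $S=\R/2\pi k\Z$, and call the
sets $S\times(l\pi,(l+1)\pi)$, $l\in\Z$, \emph{bands}. We have obtained a smooth
map $\iota$ from one band to $M$ with $F\circ\iota=j$.

\emph{Step 2. Any such map extends, with $F\circ\iota=j$, across the boundary of
its band to the two adjacent bands.}
We treat the end $t=0$ of $S\times(0,\pi)$. The other cases differ only by the
substitutions $s\mapsto-s$ and $z\mapsto1/z$.

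Since $\iota$ is a local isometry and $M$ is complete, $\iota$ extends
continuously to $t=0$. The immersion $F$ has smooth local left inverses, so the
extension is smooth up to the boundary. It is an immersion because $j$ is one.
Extend it in any way to a local diffeomorphism defined for small $t<0$ as well.

With $s=\tan(t/2)$, the Legendre immersion $A\circ F\circ\iota$ has
$z=se^{i\theta}$ and $\phi=as$ for $s\ge0$. The function $z/s$ is smooth and
nonzero near $s=0$. Replacing $s$ and $\theta$ by $s|z/s|$ and $\arg(z/s)$, which
changes nothing for $s\ge0$, we may assume that $z=se^{i\theta}$ on an annulus
$|s|<\varepsilon$. On this annulus the immersion has finite order, and for $s>0$
it satisfies \eqref{liou} with $O=0$, $c=0$. By Theorem \ref{thm:A} it satisfies
the same equation for $s<0$.

Hence, for small $s<0$, the function $v=\log(\phi/(as))$ is harmonic in the
variable $\zeta=|s|^{1/k}e^{i\theta/k}$, which ranges over a punctured disc.
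Since $v$ is smooth in $(\theta,s)$ and vanishes for $s\ge0$, we have
$v=O(|\zeta|^N)$ for every $N$. Therefore $v=0$, and $F\circ\iota=j$ for small
$t<0$. By Step 1 and homotopy lifting, $\iota$ extends to $S\times(-\pi,0)$.

Repeating Step 2, we obtain a local isometry $\iota:S\times\R\to M$ from a
complete surface. It is surjective, so $F(M)=\mathcal C$. Then
$F:M\to\mathcal C$ is a local isometry of complete surfaces, hence a covering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assertion (1) is Proposition \ref{p:min}. In (2) we may therefore assume that
$F$ is not $L$-minimal on $\Omega$. By Lemma \ref{l:bounded} and Propositions
\ref{p:cyc} and \ref{p:cross}, $F$ covers a Legendre cyclide. Since $f$ is an
immersion, the projection of this cyclide to $\R^3$ has no singular points. It is
thus a ring cyclide, and $f$ covers it.

A closed surface in $\R^3$ has a point with $K>0$, and its elliptic regions have
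finite total curvature, so (2) applies to it. Conversely, a round sphere has
$q=0$. A ring cyclide is Laguerre equivalent to some $\mathcal T_a$, and
$\phi=\pm a|z|$ satisfies \eqref{liou} with $O=0$, $c=0$. In both cases
$\Q_F=0$.
\end{proof}

\section{Examples and sharpness of the hypotheses}\label{s:ex}

\begin{ex}[Theorem \ref{thm:A} fails without finite order]\label{ex:glue}
The functions $x$, $y$, $\phi$, $\xi=\langle(f,0),\nu_x\rangle$ and
$\eta=\langle(f,0),\nu_y\rangle$ are local coordinates on $\Lambda$, in which the
contact condition is $d\phi=\xi\,dx+\eta\,dy$. Every smooth function
$\psi(x,\eta)$ therefore defines a Legendre embedding by
\begin{equation}\label{gen}
 y=\psi_\eta,\qquad \xi=-\psi_x,\qquad \phi=\eta\psi_\eta-\psi .
\end{equation}
Its parabolic set is $\{\psi_{\eta\eta}=0\}$. Let $B(z)=\exp(z^{-2})$ and
consider
\[
 \phi_+=y\,\mathrm{Im}\,B\quad(x>0),\qquad
 \phi_-=\frac{\cosh(\mathrm{Im}\,B)}{|B'|}\quad(x<0).
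\]
The function $\phi_+$ is biharmonic, and $\phi_-$ solves \eqref{liou} with
$O=0$, $c=1$.

The function $\varepsilon(x)=1/B'(x)=-\frac12x^3e^{-1/x^2}$ is smooth and flat at
$0$. With $\tau=is\,\varepsilon(x)/x$, the function
\[
 \beta(x,s)=\frac{B'(x+i\varepsilon s)}{B'(x)}
 =(1+\tau)^{-3}\exp\frac{(1+\tau)^{-2}-1}{x^2}
\]
is smooth near $(0,0)$, and $\beta(0,s)=1$. Consequently
\[
 b(x,s)=\mathrm{Im}\,B(x+i\varepsilon s)=\int_0^s\mathrm{Re}\,\beta(x,s')\,ds'
\]
is smooth, with $b(0,s)=s$. We have
$\phi_\pm(x,\varepsilon s)=\varepsilon\,\Phi_\pm(x,s)$, where $\Phi_+=sb$ and
$\Phi_-=|\beta|^{-1}\cosh b$. At $x=0$ these reduce to $s^2$ and $\cosh s$. Their
Legendre transforms $\Phi_\pm^*(x,\eta)$ with respect to $s$ are thus smooth near
$(0,0)$, with positive second derivative in $\eta$.

Put $\psi=\varepsilon\,\Phi^*_\pm$ for $\pm x\ge0$. Since $\varepsilon$ is flat,
$\psi$ is smooth. The surface \eqref{gen} has support function $\phi_\pm$ for
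$\pm x>0$, and its parabolic set is the arc $x=0$. On this arc $dn$ has rank one,
so there are no umbilics nearby. By \eqref{chiW}, alternative (1) of Theorem
\ref{thm:A} holds only for $x>0$ and alternative (2) only for $x<0$, although
$\Q_F$ is holomorphic. Passing to a suitable parallel surface $f+tn$ and
shrinking the domain, we obtain an example embedded in $\R^3$.
\end{ex}

\begin{ex}[A complete surface with elliptic points which is not a cyclide]
\label{ex:tube}
The plane curve $\gamma(\theta)=(\cosh\theta+i\sinh\theta)e^{i\theta}$,
$\theta\in\R$, satisfies $\gamma'=2ie^{i\theta}\cosh\theta$. The tube of radius
$1$ about it is $f=(\gamma,0)+n$, with $n=(e^{i\theta}\sin t,\cos t)$. We have
\[
 df\cdot df=dt^2+(2\cosh\theta+\sin t)^2d\theta^2,\qquad
 K=\frac{\sin t}{2\cosh\theta+\sin t}.
\]
So $f$ is a complete, proper, real analytic immersion of a cylinder, and
$0<t<\pi$ is an elliptic region. For $O=(0,1)$ we find
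\[
 h=\cosh\theta\,\sin t,\qquad u=2+\frac{2\cosh\theta}{\sin t},\qquad uh=|f|^2 .
\]
This is \eqref{uh} with $c=r=1$, so $\Q_F$ is holomorphic by Theorem
\ref{thm:A}. The assumption of finite total curvature in Theorem \ref{thm:B}(2)
is therefore needed.
\end{ex}

\begin{ex}[A Legendre sphere which is not round]\label{ex:front}
For $\zeta\in\C\cup\{\infty\}$, let
\[
 z=\zeta^2,\qquad \phi=|\zeta^3-1|^{4/3},\qquad\text{so that}\qquad
 \tfrac12(\xi-i\eta)=\phi_z=\frac{\zeta\,\phi}{\zeta^3-1}.
\]
This defines a real analytic Legendre immersion for finite $\zeta$ with
$\zeta^3\neq1$. The point $\zeta=0$ is included, since there
$\phi_z=-\zeta+O(|\zeta|^4)$. The rotation $z\mapsto1/z$ replaces $\phi$ by
$\phi/|z|^2=|\zeta^{-3}-1|^{4/3}$, so the same holds at $\zeta=\infty$. Near a
cube root of unity, take as a chart the variable $\tau$ defined by
$\zeta^3-1=\tau|\tau|^2$. In this chart $z$, $\phi=|\tau|^4$ and
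$\phi_z=\zeta\bar\tau$ are real analytic and again define an immersion.

We obtain a real analytic Legendre immersion of a 2-sphere with exactly five
parabolic points. It is therefore not totally umbilic. Since $\log\phi$ is
harmonic, \eqref{liou} holds with $c=0$, and $\Q_F=0$. So Theorem \ref{thm:B}
needs $f$ itself to be an immersion.
\end{ex}

\begin{remark}
We do not classify all complete surfaces with holomorphic $\Q_F$. Those with
$K\le0$ include every complete minimal surface. For the others, Propositions
\ref{p:min} and \ref{p:cyc} determine the bounded elliptic regions, whatever
their total curvature. We leave open whether an unbounded elliptic region must
be part of a tube about a plane curve, as in Example \ref{ex:tube}.
\end{remark}

\begin{thebibliography}{BMP}

\bibitem[AGL]{AGL}
J. A. Aledo, J. A. G\'alvez, V. Lozano,
Complete Laguerre minimal surfaces in $\R^3$,
{\em Nonlinear Anal.} \textbf{92} (2013), 1--12.

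\bibitem[Bl]{Bl}
W. Blaschke, {\em Vorlesungen \"uber Differentialgeometrie III},
bearbeitet von G. Thomsen, Springer, Berlin, 1929.

\bibitem[BP]{BP}
C. Bohle, G. P. Peters, Bryant surfaces with smooth ends,
{\em Comm. Anal. Geom.} \textbf{17} (2009), 587--619.

\bibitem[Br]{Br}
R. L. Bryant, A duality theorem for Willmore surfaces,
{\em J. Differential Geom.} \textbf{20} (1984), 23--53.

\bibitem[BMP]{BMP}
F. Burstall, E. Musso, M. Pember,
Quartic differentials and harmonic maps in conformal surface geometry,
arXiv:2007.03992.

\bibitem[Ce]{Ce}
T. E. Cecil, {\em Lie sphere geometry: with applications to submanifolds},
Springer, New York, 1992.

\bibitem[CV]{CV}
S. Cohn-Vossen, K\"urzeste Wege und Totalkr\"ummung auf Fl\"achen,
{\em Compositio Math.} \textbf{2} (1935), 69--133.

\bibitem[FC]{FC}
D. Fischer-Colbrie, On complete minimal surfaces with finite Morse index in
three manifolds, {\em Invent. Math.} \textbf{82} (1985), 121--132.

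\bibitem[Hu]{Hu}
A. Huber, On subharmonic functions and differential geometry in the large,
{\em Comment. Math. Helv.} \textbf{32} (1957), 13--72.

\bibitem[MR]{MR}
A. Mart\'inez, P. Roitman, A class of surfaces related to a problem posed by
\'Elie Cartan, {\em Ann. Mat. Pura Appl.} \textbf{195} (2016), 513--527.

\bibitem[MN1]{MNt}
E. Musso, L. Nicolodi, A variational problem for surfaces in Laguerre geometry,
{\em Trans. Amer. Math. Soc.} \textbf{348} (1996), 4321--4337.

\bibitem[MN2]{MN}
E. Musso, L. Nicolodi, Holomorphic differentials and Laguerre deformation of
surfaces, {\em Math. Z.} \textbf{284} (2016), 1089--1110; arXiv:1401.1776.

\bibitem[MN3]{MNs}
E. Musso, L. Nicolodi, Surfaces in Laguerre geometry,
{\em Banach Center Publ.} \textbf{117} (2019), 223--255.

\bibitem[PGM]{PGM}
H. Pottmann, P. Grohs, N. J. Mitra, Laguerre minimal surfaces, isotropic geometry
and linear elasticity, {\em Adv. Comput. Math.} \textbf{31} (2009), 391--419.

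\end{thebibliography}

\end{document}
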